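\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ua}{\underline{a}}
\newcommand{\oa}{\overline{a}}
\newcommand{\eps}{\varepsilon}

\title{Martingale problems for L\'evy-type operators with discontinuous coefficients:
semicontinuous orders, exceptional sets and thresholds}
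\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the martingale problem for the symbol $\psi(\xi)^{a(x)}$ has a solution for
every L\'evy exponent $\psi$ on $\R^d$ and every lower semicontinuous function $a\le1$ with
$\inf a>0$. No ellipticity is assumed, and the discontinuity set may have full measure. For
stable-like processes with index function in $[\alpha_1,\alpha_2]$, the sets on which
semicontinuity can be dropped are exactly the polar sets of the
$(\alpha_2-\alpha_1)$-stable process. For two arbitrary real L\'evy processes glued at a
threshold, we give necessary and sufficient conditions for existence and for uniqueness.
These results show that the existence theorem of Imkeller and Willrich is false as stated,
and they replace both of its applications by sharp statements.
\end{abstract}

{\bf 2020 AMS subject classifications:} 60J76, 60G51, 60G52, 60H10, 60J45, 47G30.

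{\bf Key words and phrases:} L\'evy-type operator, martingale problem, discontinuous
coefficients, stable-like process, subordination of variable order, polar set,
Wiener--Hopf factorization.

\section{Introduction}

Stable noise has been used to model palaeoclimatic records \cite{Dit}. With such data and
with transport through layered media in mind, Imkeller and Willrich \cite{IW} asked how to
construct processes whose jump law changes abruptly with the position. Their two model
cases are the symbols
\begin{equation}\label{eq:models}
 q(x,\xi)=|\xi|^{\alpha(x)}\qquad\text{and}\qquad
 q(x,\xi)=\one_{\{x\le0\}}\psi_1(\xi)+\one_{\{x>0\}}\psi_2(\xi),
\end{equation}
where $\alpha$ is discontinuous and $\psi_1,\psi_2$ are the exponents of L\'evy processes
$L^1,L^2$. The question is when the corresponding martingale problems can be solved.

For symbols with bounded continuous coefficients, existence is classical (see Hoh
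\cite{Hoh}). Bass \cite{Bass} proved well-posedness for Dini continuous $\alpha$, and Evans
and Jacob \cite{EJ} treat subordination of smoothly varying order. The main theorem of
\cite{IW}, Theorem 3.2 there, asserts existence for operators that are locally uniform
limits, off a closed null set, of Feller generators obeying uniform bounds and a uniform
Hartman--Wintner condition. It is applied to thresholds (Theorem 4.1 there) and to index
functions on $\R$ whose discontinuity set has countable closure (Theorem 4.4 there). K\"uhn
\cite{Kuehn} reports a doubt about the proof. She proves a general existence theorem that
assumes a uniform Krylov estimate for the approximating processes, and she also covers index
functions that agree almost everywhere with a H\"older function. Jiang and Xu \cite{JX}
recently showed that estimates of this kind can fail even for uniformly elliptic kernels of
fixed order. Particular threshold problems are covered by Zanzotto \cite{Zan} (multiples of
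one stable process), and by Kyprianou and Loeffen \cite{KL} and Noba and Yano \cite{NY}
(spectrally negative processes).

We obtain three results.
\begin{itemize}
\item Our main result, Theorem \ref{thm:main}, gives existence for $\psi(\xi)^{a(x)}$ in
every dimension. Here $\psi$ is an arbitrary L\'evy exponent, and $a$ takes values in
$[\ua,\oa]\subset(0,1]$ and agrees with a lower semicontinuous function off a set that is
polar for $\psi^{\oa-\ua}$.
\item Theorem \ref{thm:stable} shows that for stable-like processes no other exceptional
set is admissible. In particular, measurability of $\alpha$ does not suffice, however small
its oscillation. The statement of \cite[Theorem 4.4]{IW} is true if
$\sup\alpha-\inf\alpha\le1$, even for dense countable discontinuity sets, and it is false
with any larger constant in place of $1$.
\item Theorem \ref{thm:glue} decides existence and uniqueness for the threshold problem for
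all pairs $(L^1,L^2)$. For instance, the problem is well-posed whenever $L^2$ has unbounded
variation, and for any two symmetric stable processes.
\end{itemize}
The threshold problem may have no solution although both processes satisfy the
Hartman--Wintner condition (Remark \ref{rem:false}). So \cite[Theorem 3.2]{IW} is false as
stated. The step that fails is the uniform bound on transition densities quoted there from
\cite{SW}. For symbols of variable order we make no claim about uniqueness or the Markov
property.

Theorem \ref{thm:main} cannot be reached through density bounds, because solutions may be
forced to spend positive time in a Lebesgue null set. We look instead for the occupation
measure of a time change of the L\'evy process with exponent $\psi$. This leads to an Abel
equation of variable order for an adapted random measure. Weak limits only yield relaxed
solutions, in which the order may exceed the prescribed one. We therefore consider all the
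truncated orders $a\vee c$ together. The relaxed solutions form a system with an extension
property from higher to lower $c$, and in a minimal system with this property the exact
solutions are generic. Several ingredients are borrowed. We pass from occupation measures to
processes by a theorem of Kurtz and Stockbridge \cite{KS}. Finding exact solutions among
relaxed ones by Baire category goes back to work on differential inclusions \cite{Cel}. For
thresholds we adapt the Wiener--Hopf method of Kemperman \cite{Kem} for oscillating random
walks, and the index rule of Kaspi and Mandelbaum \cite{KM} for L\'evy bandits.

Section \ref{sec:background} collects the background. Section \ref{sec:existence} proves
the existence theorem, and Section \ref{sec:applications} treats the two symbols
\eqref{eq:models}. The appendix contains a compactness lemma for random measures.

\section{Theoretical background}\label{sec:background}

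\subsection{Martingale problems and occupation measures}

A L\'evy process $Y$ has \emph{exponent} $\psi$ if
$\E e^{i\xi\cdot(Y_t-Y_0)}=e^{-t\psi(\xi)}$. We write
$\widehat m(\xi)=\int e^{i\xi\cdot x}m(dx)$. All our symbols have the form
$q(x,\xi)=\psi_{u(x)}(\xi)$. Here $u$ is a Borel map from $\R^d$ to a compact metric space,
and the $\psi_u$ are L\'evy exponents, jointly continuous in $(u,\xi)$. If $A_u$ is the
generator belonging to $\psi_u$, put $Af(x)=A_{u(x)}f(x)$.

A \emph{solution} of the martingale problem for $q$ is a c\`adl\`ag $\R^d$-valued process
$X$ such that $f(X_t)-\int_0^tAf(X_s)\,ds$ is a martingale for all
$f\in C_c^\infty(\R^d)$. We call $q$ \emph{solvable} if there is a solution for every
initial law $\nu$. The martingale property extends to exponentials by bounded pointwise
approximation. So for $\lambda>0$ the measure
$m=\E\int_0^\infty\lambda e^{-\lambda t}\delta_{X_t}\,dt$ satisfies
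\begin{equation}\label{eq:occ}
 \int e^{i\xi\cdot x}\bigl(1+\lambda^{-1}q(x,\xi)\bigr)\,m(dx)=\widehat\nu(\xi),
 \qquad\xi\in\R^d.
\end{equation}

\begin{thm}\label{thm:KS}
If a probability measure $m$ satisfies \eqref{eq:occ} with $\lambda=1$, then the martingale
problem for $q$ has a solution with initial law $\nu$.
\end{thm}
\begin{proof}
By Fourier inversion, $\int(f-Af)\,dm=\int f\,d\nu$ for $f\in C_c^\infty$. The theorem on
discounted occupation measures in \cite[Section 5]{KS} (see also \cite{BB}) says that this
relation yields a solution with initial law $\nu$ and feedback control $u(X_t)$. It applies
because $C_c^\infty$ is a dense subalgebra of $C_0$, each $A_u$ satisfies the positive
maximum principle, and $(x,u)\mapsto A_uf(x)$ is continuous and vanishes at infinity.
Finally, $\|A(f(\cdot/R))\|_\infty\to0$ as $R\to\infty$, so the solution has a c\`adl\`ag
modification in $\R^d$ \cite[Section 4.3]{EK}.
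\end{proof}

\subsection{Symbols of variable order}

If $\psi$ is a L\'evy exponent and $0<u\le1$, then so are $\psi^u$ and $(1+\psi)^u-1$, by
subordination.

\begin{prop}\label{prop:reduction}
Let $\ua>0$ and let $a:\R^d\to[\ua,1]$ be Borel. The symbol $\psi(\xi)^{a(x)}$ is solvable
if and only if for every probability measure $\nu$ there is a probability measure $m$ with
\begin{equation}\label{eq:rel}
 \int e^{i\xi\cdot x}(1+\psi(\xi))^{a(x)}\,m(dx)=\widehat\nu(\xi),\qquad\xi\in\R^d.
\end{equation}
\end{prop}
\begin{proof}
Let $Y$ have exponent $\psi$ and start at $0$. Put $\Pi_1=\delta_0$ and
\[
 \Pi_u=\frac{u}{\Gamma(1-u)}\int_0^\infty\PP(Y_r\in\cdot)\,(1-e^{-r})\,r^{-1-u}\,dr,
 \qquad u<1.
\]
These are probability measures, and $(1+\psi)^u=\psi^u+\widehat\Pi_u$. Off the origin,
$\Pi_u$ has a density $p_u\le1$ with respect to the L\'evy measure of $\psi^u$, which we
choose jointly measurable.

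Let $X$ be a solution with initial law $\nu$. It is a semimartingale with the
characteristics given by its symbol \cite[II.2.42]{JS}. Set
\[
 R_t=\exp\Bigl(-\int_0^t\Pi_{a(X_s)}(\{0\})\,ds\Bigr)
 \prod_{s\le t,\ \Delta X_s\ne0}\bigl(1-p_{a(X_{s-})}(\Delta X_s)\bigr).
\]
By the product rule,
$R_te^{i\xi\cdot X_t}+\int_0^tR_se^{i\xi\cdot X_s}(1+\psi(\xi))^{a(X_s)}ds$ is a
martingale. The case $\xi=0$ gives $\E R_t=e^{-t}$. Hence
$m=\E\int_0^\infty R_t\delta_{X_t}dt$ solves \eqref{eq:rel}.

Conversely, \eqref{eq:rel} and Theorem \ref{thm:KS} show that $(1+\psi)^{a(x)}-1$ is
solvable. By \eqref{eq:occ} with $\lambda=2$, for each finite measure $\nu_n$ there is a
measure $m_n$ of half its mass with
\[
 \int e^{i\xi\cdot x}\bigl(1+\psi(\xi)^{a(x)}+\widehat\Pi_{a(x)}(\xi)\bigr)m_n(dx)
 =\widehat\nu_n(\xi).
\]
Take $\nu_0=\nu$ and $\nu_{n+1}=\int\delta_x*\Pi_{a(x)}\,m_n(dx)$. By telescoping,
$\sum_nm_n$ satisfies \eqref{eq:occ} for $\psi^{a(x)}$ and $\lambda=1$. Apply Theorem
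\ref{thm:KS} again.
\end{proof}

\subsection{Polar sets and Bessel kernels}

A Borel set is \emph{polar} for an exponent if, from every starting point, the L\'evy
process almost surely does not visit it at positive times. For $\gamma>0$ the Bessel kernel
\begin{equation}\label{eq:bessel}
 G_\gamma(x)=\frac1{\Gamma(\gamma/2)}\int_0^\infty
 t^{\gamma/2-1}e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/4t}\,dt
\end{equation}
has Fourier transform $(1+|\xi|^2)^{-\gamma/2}$. For $\gamma<2$ it is the Green function of
a killed symmetric L\'evy process whose polar sets are those of $|\xi|^\gamma$. These are
the sets of zero $G_\gamma$-capacity. If $\gamma\le d$, they include the sets of
$\sigma$-finite $(d-\gamma)$-dimensional Hausdorff measure. If $\gamma>d$, only the empty
set is polar. We use the classical theory of energy, equilibrium measures, balayage and the
fine topology for this kernel \cite{Ber,FOT}, and the following fact.

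\begin{prop}\label{prop:hawkes}
Let $0<\theta<1$. Suppose that the $\theta$-stable subordinator started at $0$ almost surely
misses the Borel set $H\subset(0,\infty)$. Then $\sigma(H)=0$ for every finite measure
$\sigma$ with $\iint|t-s|^{\theta-1}\sigma(ds)\sigma(dt)<\infty$.
\end{prop}
\begin{proof}
See Hawkes \cite{Haw}.
\end{proof}

\subsection{Fluctuations of L\'evy processes}

Let $L$ be a real L\'evy process with $L_0=0$ and exponent $\psi$, and let
$T_z=\inf\{t\ge0:L_t>z\}$. We say that $L$ is \emph{regular upwards} if $T_0=0$ almost
surely, and \emph{regular downwards} if $-L$ is regular upwards. It \emph{creeps upwards} if
$\PP(T_z<\infty,\,L_{T_z}=z)>0$ for some $z>0$. Compound Poisson processes have no drift and
include the zero process. Let $\overline L$ and $\underline L$ be the supremum and infimum
of $L$ up to an independent exponential time of rate $\lambda$. We need the following facts
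from \cite[Chapters I and VI]{Ber}.
\begin{itemize}
\item[(F1)] The functions $\varphi^+(z)=\E e^{iz\overline L}$ on
$\{\operatorname{Im}z\ge0\}$ and $\varphi^-(z)=\E e^{iz\underline L}$ on
$\{\operatorname{Im}z\le0\}$ satisfy $\varphi^+\varphi^-=(1+\psi/\lambda)^{-1}$ on $\R$.
They have no zeros, and $1/\varphi^\pm(z)=O(1+|z|)$, since $1/\varphi^\pm$ are exponents of
killed ladder height processes.
\item[(F2)] If $L$ is regular upwards, then $\overline L$ has no atoms. Otherwise
$\PP(\overline L=0)>0$.
\item[(F3)] If $L$ creeps upwards, then $\PP(T_z<\infty,\,L_{T_z}=z)>0$ for all $z>0$. If
$L$ is not regular upwards, this probability vanishes for all $z\ge0$, by the strong Markov
property at $T_z$.
\item[(F4)] If $L$ is not compound Poisson, then $\int_0^\infty\PP(L_t=x)\,dt=0$ for all
$x$.
\end{itemize}

\section{An existence theorem for symbols of variable order}\label{sec:existence}

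\subsection{Relaxed solutions of an Abel equation}

Fix a filtered probability space satisfying the usual conditions and a number
$\ua\in(0,1)$. Let $(a_s)_{s\ge0}$ be a progressive process with values in $[\ua,1]$ and
\emph{lower semicontinuous paths}. For $c\in[\ua,1]$ define the closed and open random sets
\[
 F_c=\{s\ge0:a_s\le c\},\qquad O_c=\R_+\setminus F_c.
\]
For $b<1$ let $k_b(r)=r^{-b}/\Gamma(1-b)$ if $r>0$, and $k_b(r)=0$ if $r\le0$. Its Laplace
transform is $p^{b-1}$. For $\theta>0$ the fractional integral $I^\theta f=k_{1-\theta}*f$
is injective on $L^1_{\rm loc}(\R_+)$, and $I^\theta k_b=k_{b-\theta}$.

We work with random Radon measures on $\R_+\times[\ua,1]$, with coordinates $(s,\beta)$, and
with the topology of vague convergence in probability. For $B\subset\R_+$, the notations
$\mu(B)$ and $\one_B\mu$ refer to the first coordinate. A random measure is \emph{adapted}
if its restriction to $\{s<t\}$ is $\cF_t$-measurable for each $t$. For $\mu$ carried by
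$\{\beta\ge c\}$, put
\[
 K_c\mu(t)=\int k_{\beta-c}(t-s)\,\mu(ds,d\beta).
\]
The exponents $b=\beta-c$ lie in $[0,1-\ua]$. So $k_b$ is nonincreasing on $(0,\infty)$,
and there are constants $C_t$ with $k_b\ge1/C_t$ on $(0,t+1]$.

\begin{definition}
A \emph{source} is a continuous nondecreasing adapted process $M$ with $M(0)=0$. The set
$\cS_c(M)$ of \emph{relaxed solutions} consists of the adapted random measures $\mu$ carried
by $\{\beta\ge a_s\vee c\}$ such that, almost surely, $K_c\mu(t)=M(t)$ for almost every $t$.
\end{definition}

Every $\mu\in\cS_c(M)$ satisfies
\begin{equation}\label{eq:mass}
 \mu([0,t])\le C_tM(t).
\end{equation}
The set $\cS_c(M)$ is convex. It is also closed: the carrier $\{\beta\ge a_s\vee c\}$ is
closed, and for $f\in C_c(\R_+)$ the function
$(s,\beta)\mapsto\int f(t)k_{\beta-c}(t-s)\,dt$ is continuous with compact support. Thus
Lemma \ref{lem:convex} applies to $\cS_c(M)$. For $c'<c$ the process $I^{c-c'}M$ is a
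source. Since $K_c=I^{c-c'}K_{c'}$ and $I^{c-c'}$ is injective,
\begin{equation}\label{eq:shift}
 \cS_c(I^{c-c'}M)\subset\cS_{c'}(M).
\end{equation}

\begin{lemma}\label{lem:cut}
Let $\mu\in\cS_c(M)$. Almost surely, $K_c\mu(t)=M(t)$ and $\mu(\{t\})=0$ for all $t$.
Suppose that $\mu_n\to\mu$ in $\cS_c(M)$, and let $J=[S,T)$ with stopping times $S\le T$.
Then $\one_J\mu_n\to\one_J\mu$. Moreover, $K_c(\one_J\mu_n)-K_c(\one_J\mu)$ is continuous,
and its total variation on each compact interval tends to $0$ in probability.
\end{lemma}
\begin{proof}
After passing to subsequences we may argue for a fixed sample point. Fatou's lemma gives
$K_c\mu\le M$ everywhere. For $r,\eps>0$,
\[
 \frac1\eps\int_{r-\eps}^rk_b\le\frac1r\int_0^rk_b=\frac{k_b(r)}{1-b}\le\frac{k_b(r)}{\ua}.
\]
By dominated convergence,
$K_c\mu(t)=\lim_{\eps\downarrow0}\eps^{-1}\int_{t-\eps}^tK_c\mu=M(t)$ for $t>0$.

For $T<\infty$ let $v=K_c(\one_{[0,T)}\mu)$. This function equals $M$ on $[0,T]$. On
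$[T,\infty)$ it is nonincreasing, and it is right-continuous at $T$ by monotone convergence.
Letting $t\downarrow T$ in $M(t)\ge v(t)+\mu(\{T\})/C_T$ gives $\mu(\{T\})=0$. Hence
$\one_{[0,T)}\mu_n\to\one_{[0,T)}\mu$.

The corresponding functions $v_n$ equal $v$ on $[0,T]$. On $(T,\infty)$ they converge to $v$
together with their derivatives, pointwise and locally boundedly. The variation of $v_n-v$
on $[T,T+\delta]$ is at most $2M(T)-v_n(T+\delta)-v(T+\delta)$, which tends to $0$ as
$n\to\infty$ and then $\delta\downarrow0$. This proves the claim for $J=[0,T)$; the case
$T=\infty$ is trivial. The general case follows by taking differences.
\end{proof}

\begin{definition}
A \emph{supersolution} for $(c,M)$ is an adapted random measure $\rho$ carried by
$\{s\in O_c,\ \beta\ge a_s\}$ such that $K_c\rho-M$ is finite and nondecreasing on every
component of $O_c$.
\end{definition}

If $\mu\in\cS_c(M)$, then $\one_{O_c}\mu$ is a supersolution for $(c,M)$. Indeed,
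$K_c(\one_{O_c}\mu)-M=-K_c(\one_{F_c}\mu)$, and on a component of $O_c$ the right side only
involves times to the left of that component.

\begin{lemma}\label{lem:sweep}
If $\rho$ is a supersolution for $(c,M)$, then some $\mu\in\cS_c(M)$ satisfies
$\one_{\{\beta>c\}}\mu\le\rho$.
\end{lemma}
\begin{proof}
For $h,\vartheta\in(0,1)$ let $t_0=0$, $t_j=(j-\vartheta)h$ and $Q_j=[t_{j-1},t_j)$ for
$j\ge1$. We define $\mu^{h,\vartheta}$ cell by cell so that
\[
 K_c\mu^{h,\vartheta}(t_j)=M(t_j),\qquad\one_{\{\beta>c\}}\mu^{h,\vartheta}\le\rho.
\]
Suppose this has been done on $[0,t_{j-1})$. For $s<t_{j-1}$ put
$d_j=k_{\beta-c}(t_{j-1}-s)-k_{\beta-c}(t_j-s)$. This is nonnegative and vanishes for
$\beta=c$. The contribution required from $Q_j$ at time $t_j$ is
\[
 e_j=M(t_j)-M(t_{j-1})+\int_{s<t_{j-1}}d_j\,d\mu^{h,\vartheta}\ge0.
\]
If $\overline Q_j$ meets $F_c$, place mass $e_j$ at $(t_{j-1},c)$. Otherwise the
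supersolution property gives
\[
 e_j\le M(t_j)-M(t_{j-1})+\int_{s<t_{j-1}}d_j\,d\rho\le K_c(\one_{Q_j}\rho)(t_j)<\infty.
\]
In that case use $w_j\one_{Q_j}\rho$ with $w_j=e_j/K_c(\one_{Q_j}\rho)(t_j)\in[0,1]$, where
$0/0=0$.

Let $\mu^h=\int_0^1\mu^{h,\vartheta}d\vartheta$. For $t\in(t_{j-1},t_j]$, the mass at level
$\beta=c$ contributes equally to $K_c\mu^{h,\vartheta}(t)$ and
$K_c\mu^{h,\vartheta}(t_j)$. For fixed $t$ and uniform $\vartheta$, the distance $t_j-t$ to
the next grid point is uniform on $[0,h]$. Therefore
\[
 \int_0^T|K_c\mu^h-M|\,dt\le\int_0^T\bigl(M(t+h)-M(t)\bigr)dt
 +\rho([0,T+1])\sup\|k_b(\cdot+r)-k_b\|_{L^1(-\infty,T)},
\]
with the supremum over $0\le r\le h$ and $0\le b\le1-\ua$. The right side tends to $0$ with
$h$.

We also have $\mu^h([0,t])\le C_tM(t+1)$. The restriction of $\mu^h$ to $\{s<t\}$ is
$\cF_{t+h}$-measurable, and $\mu^h$ lives within distance $h$ of
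$\{\beta\ge a_s\vee c\}$. By Lemma \ref{lem:convex}, forward convex combinations of the
$\mu^{1/n}$ converge almost surely. Their limit $\mu$ lies in $\cS_c(M)$. The bound by
$\rho$ on the open set $\{\beta>c\}$ passes to the limit.
\end{proof}

\subsection{Selection of an exact solution}

Let $\cC$ be a family of closed convex sets $\cC_c(M)\subset\cS_c(M)$, indexed by
$c\in[\ua,1]$ and all sources $M$. A \emph{$\cC_c$-patchwork} is a random Radon measure of
the form
\begin{equation}\label{eq:patch}
 \rho=\sum_j\one_{J_j}\mu_j,\qquad J_j=[S_j,T_j)\subset O_c,\quad\mu_j\in\cC_c(M_j).
\end{equation}
The sum is countable or empty, the $S_j\le T_j$ are stopping times, and the $M_j$ are
arbitrary sources. The intervals may overlap.

If $\mu\in\cC_c(M)$, then $\one_{O_c}\mu$ is a $\cC_c$-patchwork. To see this, enumerate the
nonnegative rationals as $(r_j)$ and put $D_j=\inf(F_c\cap[r_j,\infty))$. The sets
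$[r_j,D_j)\setminus\bigcup_{i<j}[r_i,D_i)$ partition $O_c$. Each has the form $[r_j,T_j)$
for a stopping time $T_j$: either $T_j=r_j$, or $T_j$ is the minimum of $D_j$ and those
$r_i>r_j$ with $i<j$.

\begin{definition}
The family $\cC$ is a \emph{system} if it has the following extension property.
\begin{itemize}
\item[(E)] Let $\ua\le c'<c\le1$, let $M$ be a source, and let $\rho$ be a
$\cC_c$-patchwork that is a supersolution for $(c,I^{c-c'}M)$. Then some
$\mu\in\cC_{c'}(M)$ satisfies $\one_{\{\beta>c\}}\mu\le\rho$.
\end{itemize}
\end{definition}

Since $O_1$ is empty, (E) applies with $c=1$ and $\rho=0$. So in a system, $\cC_{c'}(M)$ is
nonempty for all $c'<1$. For $c_0\in(\ua,1)$ consider the convex set
\[
 \cG_{c_0}=\{\mu:\ \mu(F_{c_0}\times(c_0,1])=0\text{ almost surely}\}.
\]
This set need not be closed, which is the obstacle to taking weak limits. The next lemma
gets around it.

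\begin{lemma}\label{lem:derive}
Let $\cC$ be a system and $c_0\in(\ua,1)$. Define $\cC'_c(M)$ as the closure of
$\cC_c(M)\cap\cG_{c_0}$ if $c<c_0$, and as $\cC_c(M)$ if $c\ge c_0$. Then $\cC'$ is a
system.
\end{lemma}
\begin{proof}
Let $c',c,M,\rho$ be as in (E) for $\cC'$. If $c_0\le c'$, there is nothing to prove.

\emph{Case 1: $c'<c_0\le c$.} We find $\mu$ even in $\cC_{c'}(M)\cap\cG_{c_0}$. Put
$M^0=I^{c_0-c'}M$. If $c_0=c$, let $\rho^0=\rho$. If $c_0<c$, use (E) to obtain
$\mu^0\in\cC_{c_0}(M^0)$ with $\one_{\{\beta>c\}}\mu^0\le\rho$, and let
$\rho^0=\one_{O_{c_0}}\mu^0$. In both cases $\rho^0$ is a $\cC_{c_0}$-patchwork and a
supersolution for $(c_0,M^0)$. By (E), some $\mu\in\cC_{c'}(M)$ satisfies
$\one_{\{\beta>c_0\}}\mu\le\rho^0$. Then $\one_{\{\beta>c\}}\mu\le\rho$, and
$\mu\in\cG_{c_0}$ because $\rho^0$ lives on $O_{c_0}$.

Applied to the upper level $1$ and $\rho=0$, this case shows that
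\begin{equation}\label{eq:nonempty}
 \cC_c(V)\cap\cG_{c_0}\ne\emptyset\qquad\text{for all }c<c_0\text{ and all sources }V.
\end{equation}

\emph{Case 2: $c<c_0$.} Write $\rho$ as in \eqref{eq:patch}, with $\mu_j\in\cC'_c(M_j)$. We
approximate each piece separately. For $\mu_j^n\in\cC_c(M_j)\cap\cG_{c_0}$, let $V_j^n$ be
the total variation process of $K_c(\one_{J_j}\mu^n_j)-K_c(\one_{J_j}\mu_j)$. With the test
functions $g_l$ of the appendix, put
\[
 \Delta_j^n=V_j^n(n+j)+\max_{l\le n+j}\Bigl|\int_{J_j}g_l\,d(\mu_j^n-\mu_j)\Bigr|.
\]
By Lemma \ref{lem:cut} we can choose $\mu_j^n$ with
$\PP(\Delta_j^n>2^{-n-j})\le2^{-n-j}$. Almost surely, $\Delta^n_j\le2^{-n-j}$ for all but
finitely many pairs $(n,j)$. Consequently $\rho^n=\sum_j\one_{J_j}\mu_j^n$ is a random Radon
measure and $V^n=\sum_jV_j^n$ is a source. Moreover, almost surely $\rho^n\to\rho$ vaguely
and $V^n\to0$ pointwise.

By \eqref{eq:nonempty}, choose $\eta^n\in\cC_c(V^n)\cap\cG_{c_0}$, and set
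$\tilde\rho^n=\rho^n+\one_{O_c}\eta^n$. This is a $\cC_c$-patchwork in $\cG_{c_0}$. By
\eqref{eq:mass}, $\tilde\rho^n\to\rho$ almost surely. With $\tilde M=I^{c-c'}M$ we have on
$O_c$
\[
 K_c\tilde\rho^n-\tilde M=(K_c\rho-\tilde M)+(K_c\rho^n-K_c\rho+V^n)
 +\bigl(K_c(\one_{O_c}\eta^n)-V^n\bigr).
\]
Each bracket is finite and nondecreasing on the components of $O_c$. So $\tilde\rho^n$ is a
supersolution for $(c,\tilde M)$.

Property (E) for $\cC$ now gives $\mu^n\in\cC_{c'}(M)$ with
$\one_{\{\beta>c\}}\mu^n\le\tilde\rho^n$. Since $c<c_0$, this forces $\mu^n\in\cG_{c_0}$. By
Lemma \ref{lem:convex}, forward convex combinations of the $\mu^n$ converge almost surely to
some $\mu$, which lies in $\cC'_{c'}(M)$. The same combinations of the $\tilde\rho^n$
converge to $\rho$. Hence $\one_{\{\beta>c\}}\mu\le\rho$.
\end{proof}

\begin{prop}\label{prop:abel}
There is an adapted random measure $U$ on $\R_+$ without atoms such that, almost surely,
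\begin{equation}\label{eq:abel}
 \int k_{a_s-\ua}(t-s)\,U(ds)=k_{-\ua}(t),\qquad t\ge0.
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem:sweep} and \eqref{eq:shift}, the full family $\cS$ is a system. Order the
systems by inclusion. The intersection of a chain is again a system. Indeed, a patchwork for
the intersection is one for every member $\cC$ of the chain. The sets
$\{\mu\in\cC_{c'}(M):\one_{\{\beta>c\}}\mu\le\rho\}$ are then nonempty, closed, convex and
nested, so they have a common element by Lemma \ref{lem:convex}. By Zorn's lemma there is a
minimal system $\cC$.

The function $k_{-\ua}$ is a source, so $\mathcal X=\cC_{\ua}(k_{-\ua})$ is a nonempty
completely metrizable space. By minimality and Lemma \ref{lem:derive},
$\mathcal X\cap\cG_{c_0}$ is dense in $\mathcal X$ for every $c_0\in(\ua,1)$. It is also a
$G_\delta$ set, being the common zero set of the functions
\[
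 \mu\longmapsto\E\Bigl[1\wedge\mu\bigl((F_{c_0}\cap[0,n])\times[c_0+1/n,1]\bigr)\Bigr],
 \qquad n\ge1.
\]
These are upper semicontinuous because the random sets involved are compact.

By Baire's theorem, some $\mu\in\mathcal X$ lies in $\cG_{c_0}$ for all rational
$c_0\in(\ua,1)$. It gives no mass to $\{\beta>a_s\}$, so it is carried by $\{\beta=a_s\}$.
Its first marginal $U$ has the required properties by Lemma \ref{lem:cut}.
\end{proof}

\subsection{The existence theorem}

\begin{thm}\label{thm:main}
Let $\psi$ be a L\'evy exponent on $\R^d$, let $0<\ua<\oa\le1$, and let
$a:\R^d\to[\ua,\oa]$ be Borel. Suppose that $a$ agrees with a lower semicontinuous function
outside a Borel set $N$ that is polar for $\psi^{\oa-\ua}$. Then the martingale problem for
\[
 q(x,\xi)=\psi(\xi)^{a(x)}
\]
has a solution for every initial distribution.
\end{thm}
\begin{proof}
Let $\tilde a$ be the lower semicontinuous function, truncated to $[\ua,\oa]$. Let $Y$ be a
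L\'evy process with exponent $\psi$ and initial law $\nu$, in its augmented filtration. The
process $a_s=\tilde a(Y_s)\wedge\tilde a(Y_{s-})$, with $Y_{0-}=Y_0$, has lower
semicontinuous paths. Take $U$ from Proposition \ref{prop:abel}. Since $U$ has no atoms,
$a_s=\tilde a(Y_s)$ for $U$-almost every $s$. Taking Laplace transforms in \eqref{eq:abel}
gives
\begin{equation}\label{eq:laplace}
 \int p^{a_s}e^{-ps}\,U(ds)=1,\qquad p>0.
\end{equation}
In particular, $m=\E\int e^{-s}\delta_{Y_s}\,U(ds)$ is a probability measure.

Multiply \eqref{eq:abel} by $e^{-t+i\xi\cdot Y_t}$, integrate in $t$ and take expectations.
On the left substitute $t=s+r$. As $U$ is adapted, we may replace $e^{i\xi\cdot Y_{s+r}}$ by
its optional projection $e^{i\xi\cdot Y_s-r\psi(\xi)}$. Integration in $r$ then gives
\[
 \E\int e^{-s+i\xi\cdot Y_s}(1+\psi(\xi))^{a_s-\ua-1}\,U(ds)
 =\widehat\nu(\xi)(1+\psi(\xi))^{-\ua-1}.
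\]
This is \eqref{eq:rel} for $\tilde a$. By Proposition \ref{prop:reduction}, it remains to
show that $m(N)=0$.

Put $\theta=\oa-\ua\in(0,1)$ and let $Z$ be an independent $\theta$-stable subordinator. The
process $Y\circ Z$ has exponent $\psi^\theta$. By Fubini's theorem, for almost every path of
$Y$ the set $H=\{s>0:Y_s\in N\}$ is almost surely missed by $Z$. Dividing
\eqref{eq:laplace} by $p^{\oa}$ and inverting the Laplace transform, we find
\[
 \one_{\{a_t=\oa\}}U(dt)+\Bigl(\int_{\{a_s<\oa\}}k_{1-\oa+a_s}(t-s)\,U(ds)\Bigr)dt
 =k_{1-\oa}(t)\,dt.
\]
Fix $\eps>0$. On $[\eps,1/\eps]$ the first measure has a bounded density. The bracket is
bounded there almost everywhere, hence everywhere by Fatou's lemma. If $a_s\le\oa-\eps$ and
$0<r\le1/\eps$, then $r^{\theta-1}\le C(\eps)k_{1-\oa+a_s}(r)$. As $U$ has no atoms, its
restrictions to
\[
 [\eps,1/\eps]\cap\{a_s=\oa\}\qquad\text{and}\qquad[\eps,1/\eps]\cap\{a_s\le\oa-\eps\}
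\]
therefore have finite energy for the kernel $|t-s|^{\theta-1}$. By Proposition
\ref{prop:hawkes} they do not charge $H$. Letting $\eps\downarrow0$ gives $U(H)=0$, and so
$m(N)=0$.
\end{proof}

\section{The two model problems}\label{sec:applications}

\subsection{Stable-like processes}

\begin{thm}\label{thm:stable}
Let $0<\alpha_1<\alpha_2\le2$ and $\gamma=\alpha_2-\alpha_1$. For a Borel set
$N\subset\R^d$ the following are equivalent.
\begin{itemize}
\item[(i)] $N$ is polar for the isotropic $\gamma$-stable process.
\item[(ii)] The symbol $|\xi|^{\alpha(x)}$ is solvable for every Borel function
$\alpha:\R^d\to[\alpha_1,\alpha_2]$ that agrees with a lower semicontinuous function outside
$N$.
\end{itemize}
\end{thm}
\begin{proof}
Theorem \ref{thm:main} with $\psi(\xi)=|\xi|^2$ and $a=\alpha/2$ shows that (i) implies
(ii). For the converse we may assume, by capacitability, that $N$ is compact and not polar.

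We first note a consequence of solvability. Let $E=\{\alpha<\alpha_2\}$. Divide
\eqref{eq:rel} by $(1+|\xi|^2)^{\alpha_2/2}$, invert the Fourier transform, and sum over the
uniform laws $\nu$ on the unit lattice cubes. This yields a measure $m$ with
\[
 \one_{E^c}m(dx)+v(x)\,dx=dx,\qquad v(x)=\int_EG_{\alpha_2-\alpha(y)}(x-y)\,m(dy).
\]
Since $v$ is lower semicontinuous,
\begin{equation}\label{eq:v}
 v\le1\text{ everywhere},\qquad v=1\text{ almost everywhere on }E.
\end{equation}
We construct $\alpha$ for which this is impossible.

\subsubsection*{The case $\gamma\le d$}
Write $G=G_\gamma$, let $\omega_K$ be the equilibrium measure of a compact set $K$, and put
$\omega=\omega_N\ne0$. Points are polar, so $\omega$ has no atoms. Fix $\eps\in(0,1)$. In
each dyadic cube of side $2^{-n}$ choose a subset of $N$ carrying the fraction $\eps$ of the
cube's $\omega$-mass, and let $B_n$ be the union of these subsets. Then
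$\eps^{-1}\one_{B_n}\to1$ weak$^*$ in $L^\infty(\omega)$. As $G(x-y)$ is
$\omega\otimes\omega$-integrable, $\eps^{-1}\one_{B_n}\omega\to\omega$ in energy.

Taking $\eps=2^{-k-2}$ for $k\ge1$ and using inner regularity, we obtain compact sets
$A_k\subset N$ with $\omega(A_k)\le2^{-k-2}\omega(N)$, and measures $\sigma_k$ on $A_k$ that
converge to $\omega$ in energy and in total mass. Let $E_k$ be the closed
$r_k$-neighbourhood of $A_k$. Equilibrium measures converge weakly along decreasing
sequences of compact sets, so we can choose $0<r_k\le1/k$ with
\begin{equation}\label{eq:small}
 \omega_{N\cup E_k}(E_k)\le2^{-k-1}\omega(N).
\end{equation}
Let $\alpha=\alpha_1$ on $E=\bigcup_kE_k$ and $\alpha=\alpha_2$ elsewhere. The set $E\cup N$
is compact, so $\alpha$ agrees with a lower semicontinuous function outside $N$.

Suppose that \eqref{eq:v} holds, and put $m_1=\one_Em$, so that $v=Gm_1$. The measure $m_1$
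has bounded support and bounded potential, hence finite mass and energy. By fine continuity,
$v=1$ in the interior of $E_k$. The same then holds on all of $E_k$, which is a union of
closed balls. Thus
\[
 \int v\,d\omega=\lim_k\int v\,d\sigma_k=\omega(N).
\]
So $v=1\ge G\omega$ holds $\omega$-almost everywhere. The domination principle gives
$v\ge G\omega$, and hence $v=1$ on $N$ outside a polar set. The balayage of $m_1$ onto
$N\cup E_k$ is therefore $\omega_{N\cup E_k}$. Balayage leaves the part of $m_1$ on that set
in place, so $m_1(E_k)\le\omega_{N\cup E_k}(E_k)$. With \eqref{eq:small} we reach the
contradiction
\[
 \omega(N)=\int G\omega\,dm_1\le m_1(E)\le\tfrac12\omega(N).
\]

\subsubsection*{The case $d=1<\gamma$}
We may assume $0\in N$. Fix $1<\gamma_1<\gamma_2<\dots<\gamma$. By \eqref{eq:bessel}, the
kernels $G_g$ with $g\in[\gamma_1,\gamma]$ are continuous, even and decreasing on $\R_+$.
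The same formula gives a constant $C=C(\gamma_1,\gamma)$ such that for $0\le x\le1$
\[
 C^{-1}\le G_g(x)\le C,\qquad G_g(0)-G_g(x)\le Cx^{g-1},\qquad
 G_g(x/2)-G_g(x)\ge C^{-1}x^{g-1}.
\]
Choose positive numbers $x_k$ with $x_1\le1/2$, $x_{k+1}\le x_k/2$ and
$C^4\sum_kx_k^{\gamma_{k+1}-\gamma_k}<1$. Let $\alpha=\alpha_2-\gamma_k$ on
$E_k=[x_k,3x_k/2]$ and $\alpha=\alpha_2$ elsewhere. Changing $\alpha(0)$ to $\alpha_1$ would
make $\alpha$ lower semicontinuous.

Suppose that \eqref{eq:v} holds. Then $m(E)\le C$, so $v$ is continuous and
$v(x_k)=v(0)=1$. In the difference $v(x_k)-v(0)$, the intervals $E_j$ with $j<k$ contribute
nonnegative amounts. Estimating the contributions of $j=k$ and $j>k$ gives
\[
 0=v(x_k)-v(0)\ge C^{-1}x_k^{\gamma_k-1}m(E_k)-C^2x_k^{\gamma_{k+1}-1}.
\]
Hence $1=v(0)\le C\sum_km(E_k)\le C^4\sum_kx_k^{\gamma_{k+1}-\gamma_k}<1$, a contradiction.
\end{proof}

\begin{corollary}
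Let $\alpha:\R^d\to[\alpha_1,\alpha_2]\subset(0,2]$ be Borel, with
$0<\gamma=\alpha_2-\alpha_1\le d$. If the set of points where $\alpha$ is not lower
semicontinuous has $\sigma$-finite $(d-\gamma)$-dimensional Hausdorff measure, then
$|\xi|^{\alpha(x)}$ is solvable. This applies in particular to countable sets. If $d=1$ and
$\alpha_2-\alpha_1>1$, there is a function $\alpha:\R\to[\alpha_1,\alpha_2]$ with a compact
countable discontinuity set for which $|\xi|^{\alpha(x)}$ is not solvable.
\end{corollary}
\begin{proof}
For the first assertion, compare $\alpha$ with its lower semicontinuous envelope. For the
second, take the last example in the preceding proof.
\end{proof}

\begin{remark}
In both examples, setting $\alpha=\alpha_1$ on $N$ makes the symbol solvable. For some
initial law, every solution then spends positive expected time in $N$, since otherwise it
would solve the unmodified problem. As $N$ can be a null set, such solutions satisfy no
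Krylov estimate with respect to Lebesgue measure.
\end{remark}

\subsection{Two L\'evy processes glued at a threshold}

Let $L^1,L^2$ be independent real L\'evy processes starting at $0$, with arbitrary exponents
$\psi_1,\psi_2$, and let
$q(x,\xi)=\one_{\{x\le0\}}\psi_1(\xi)+\one_{\{x>0\}}\psi_2(\xi)$.

\begin{thm}\label{thm:glue}
The martingale problem for $q$ has no solution starting at $0$ in either of the following
cases:
\begin{itemize}
\item[(N1)] $L^1$ creeps upwards and $L^2$ is not regular upwards;
\item[(N2)] $L^1$ is regular upwards and $L^2$ is compound Poisson.
\end{itemize}
In all other cases it has a solution for every initial distribution. It is then well-posed
unless
\begin{itemize}
\item[(M)] $L^1$ is not regular upwards, and $L^2$ is neither regular downwards nor compound
Poisson.
\end{itemize}
In case {\rm(M)} there are solutions starting at $0$ with different laws.
\end{thm}
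\begin{proof}
Call $(m_1,m_2)$ a \emph{pair} for $(\nu,\lambda)$ if $m_1$ and $m_2$ are finite measures on
$(-\infty,0]$ and $[0,\infty)$ respectively, and
\begin{equation}\label{eq:pair}
 (1+\psi_1/\lambda)\widehat m_1+(1+\psi_2/\lambda)\widehat m_2=\widehat\nu.
\end{equation}
By \eqref{eq:occ}, every solution gives a pair with $m_2(\{0\})=0$. By Theorem
\ref{thm:KS}, every pair for $(\nu,1)$ with $m_2(\{0\})=0$ gives a solution.

\subsubsection*{Construction of a pair}
Let $X_0$ have law $\nu$ and be independent of $L^1,L^2$. Define
\begin{gather*}
 H_1(s)=X_0+\sup_{u\le s}L^1_u,\qquad H_2(r)=-\inf_{u\le r}L^2_u,\qquad
 Z(s,r)=X_0+L^1_s+L^2_r,\\
 \tau_1(r)=\inf\{s:H_1(s)>H_2(r)\},\qquad\tau_2(s)=\inf\{r:H_2(r)\ge H_1(s)\},\\
 m_1=\E\int_0^\infty e^{-s-\tau_2(s)}\delta_{Z(s,\tau_2(s))}\,ds,\qquad
 m_2=\E\int_0^\infty e^{-r-\tau_1(r)}\delta_{Z(\tau_1(r),r)}\,dr.
\end{gather*}
This corresponds to always running the process whose index $H_i$ is smaller. When the
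passage times are finite, quasi-left-continuity gives $-L^2_{\tau_2(s)}\ge H_1(s)$, and
right-continuity gives $X_0+L^1_{\tau_1(r)}\ge H_2(r)$. So $m_1$ and $m_2$ live on the
correct half-lines. By the strong Markov property,
\begin{align*}
 \frac{\widehat m_1(\xi)}{1+\psi_2(\xi)}
 &=\E\iint e^{-s-r+i\xi Z(s,r)}\one_{\{H_1(s)\le H_2(r)\}}\,ds\,dr,\\
 \frac{\widehat m_2(\xi)}{1+\psi_1(\xi)}
 &=\E\iint e^{-s-r+i\xi Z(s,r)}\one_{\{H_1(s)>H_2(r)\}}\,ds\,dr.
\end{align*}
The sum is $\widehat\nu/((1+\psi_1)(1+\psi_2))$, which proves \eqref{eq:pair} with
$\lambda=1$.

Let $T_z$ be the passage times of $L^1$, and put $h(z)=\E[e^{-T_z};L^1_{T_z}=z]$. This
vanishes for $z<0$, and
\[
 m_2(\{0\})=\int_0^\infty e^{-r}\,\E\bigl[h(H_2(r)-X_0);\,-L^2_r=H_2(r)\bigr]\,dr.
\]
By time reversal, $\PP(-L^2_r=H_2(r))=\PP(\sup_{u\le r}L^2_u=0)$. So the atom vanishes if
$L^2$ is regular upwards. By (F3) it also vanishes if $L^1$ is not regular upwards. If
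neither of these holds and (N1) and (N2) both fail, then $h=\one_{\{0\}}$ and $L^2$ is not
compound Poisson. The atom is then at most $\int_0^\infty\PP(L^2_r=-X_0)\,dr$, which is $0$
by (F4). This proves existence.

Now let $\nu=\delta_0$. Under (N1) we have $h>0$ on $[0,\infty)$, and
$\PP(-L^2_r=H_2(r))>0$ for small $r$. Under (N2) we have $h(0)=1$, and $L^2$ stays at $0$
for a positive time. In both cases $m_2(\{0\})>0$.

\subsubsection*{Uniqueness of pairs}
Let $(m_1,m_2)$ be any pair for $(\nu,\lambda)$. Let
$W=X_0+\overline{L^1}+\underline{L^2}$, with independent summands, and define
\[
 \Phi(z)=\begin{cases}
 \dfrac{\varphi_1^+(z)}{\varphi_2^+(z)}\,\widehat m_2(z)-\E[e^{izW};W>0],
 &\operatorname{Im}z\ge0,\\[3mm]
 \E[e^{izW};W\le0]-\dfrac{\varphi_2^-(z)}{\varphi_1^-(z)}\,\widehat m_1(z),
 &\operatorname{Im}z\le0.
 \end{cases}
\]
Multiplying \eqref{eq:pair} by $\varphi_1^+\varphi_2^-$ shows that the two expressions agree
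on $\R$. By (F1) and the theorems of Morera and Liouville, $\Phi$ is affine. Note that
$\Phi$ determines the pair, and that $\widehat m_2(ip)\to m_2(\{0\})$ as $p\to\infty$.

Suppose first that $L^2$ is not regular upwards. By (F2), $\varphi_2^+(ip)$ is bounded away
from $0$. If $m_2(\{0\})=0$, or if $L^1$ is regular upwards, then $\Phi(ip)\to0$, and so
$\Phi=0$. Under (N1) or (N2) the pair constructed above for $(\delta_0,1)$ is therefore the
only one. It has $m_2(\{0\})>0$, so no solution starts at $0$.

Next consider a pair that comes from a solution. We have just seen that $\Phi=0$ if $L^2$ is
compound Poisson. In general $\Phi(ip)=o(p)$, so $\Phi$ is constant. Since $m_1$ and $m_2$
are positive measures, evaluation at $\pm ip$ gives
\[
 -\E[e^{-pW};W>0]\le\Phi\le\E[e^{pW};W\le0].
\]
Letting $p\to\infty$, we obtain $0\le\Phi\le\PP(W=0)$. By (F2), $\PP(W=0)=0$ if $L^1$ is
regular upwards or $L^2$ is regular downwards. Hence, unless (M) holds, $\Phi=0$ for all
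$\nu$ and $\lambda$. The initial law then determines the one-dimensional distributions, and
uniqueness follows from \cite[Theorem 4.4.2 and Corollary 4.4.3]{EK}.

\subsubsection*{Non-uniqueness}
Under (M), neither (N1) nor (N2) holds, so $q$ is solvable. Starting at $0$, run either
$L^1$ until it enters $(0,\infty)$, or $L^2$ until it enters $(-\infty,0)$, in both cases at
most until time $1$. Then continue with a solution whose initial law is that of the terminal
position, conditioned on its starting point. Both stopping times are positive, and by (F4)
the process $L^2$ spends no time at $0$. So both recipes give solutions. The first is
nonpositive at all small times, and the second is positive at almost all small times.
\end{proof}

By It\^o's formula and the equivalence theorem of Kurtz \cite{Kur}, applied as in the proof
of \cite[Theorem 4.2]{IW}, the same classification holds for weak existence and uniqueness
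in law for
\[
 dX_t=\one_{\{X_{t-}\le0\}}\,dL^1_t+\one_{\{X_{t-}>0\}}\,dL^2_t.
\]

\begin{corollary}
The threshold problem is well-posed for every $L^1$ if $L^2$ has unbounded variation, or if
$L^2$ is symmetric and not compound Poisson.
\end{corollary}
\begin{proof}
In both cases $L^2$ is regular upwards and downwards. For unbounded variation this is
Rogozin's theorem \cite[Chapter VI]{Ber}. A symmetric process that is not regular stays at
$0$ for a positive time, so it is compound Poisson.
\end{proof}

\begin{remark}\label{rem:false}
Let $L^1$ be a Brownian motion and $L^2_t=S_t-t$, with $S$ symmetric $\frac12$-stable. Both
exponents satisfy the Hartman--Wintner condition
$\operatorname{Re}\psi_j(\xi)/\log|\xi|\to\infty$. The proof of \cite[Theorem 4.1]{IW}
verifies the hypotheses of \cite[Theorem 3.2]{IW} for any such pair. But $S_t/t\to0$ as
$t\downarrow0$, so (N1) holds and there is no solution starting at $0$.
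\end{remark}

\appendix
\section{Convex sets of random measures}

Fix continuous functions $g_l:\R_+\times[\ua,1]\to[0,1]$, $l\ge1$, with compact supports,
which determine vague convergence. We require that on each compact set some $g_l$ equals
$1$. \emph{Forward convex combinations} of a sequence $(\mu_n)$ are measures
$\tilde\mu_n\in\operatorname{conv}\{\mu_n,\mu_{n+1},\dots\}$.

\begin{lemma}\label{lem:convex}
Let $B_1,B_2,\dots$ be finite nonnegative random variables. Let $\mathcal M$ be the set of
random measures with $\mu([0,n))\le B_n$ for all $n$, modulo almost sure equality. Then
$\mathcal M$ is completely metrizable. Every chain of nonempty closed convex subsets of
$\mathcal M$ has nonempty intersection. Every sequence in $\mathcal M$ has forward convex
combinations that converge vaguely, almost surely.
\end{lemma}
\begin{proof}
Choose $n_l$ such that $g_l$ is supported in $\{s<n_l\}$. The map
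\[
 \mu\longmapsto\Bigl(\frac{2^{-l}}{1+B_{n_l}}\int g_l\,d\mu\Bigr)_{l\ge1}
\]
is an affine homeomorphism of $\mathcal M$ onto a bounded convex subset of the Hilbert space
$L^2(\Omega;\ell^2)$. The image is closed, because for each sample point the measures
obeying the bounds form a vaguely compact set. The assertions now follow from completeness,
from the weak compactness of bounded closed convex sets, and from Mazur's lemma.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bass} R. F. Bass, Uniqueness in law for pure jump Markov processes.
\emph{Probab. Theory Related Fields} 79 (1988), 271--287.

\bibitem{Ber} J. Bertoin, \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BB} A. G. Bhatt, V. S. Borkar, Occupation measures for controlled Markov
processes: characterization and optimality. \emph{Ann. Probab.} 24 (1996), 1531--1562.

\bibitem{Cel} A. Cellina, On the differential inclusion $x'\in[-1,+1]$.
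\emph{Atti Accad. Naz. Lincei Rend.} 69 (1980), 1--6.

\bibitem{Dit} P. D. Ditlevsen, Observation of $\alpha$-stable noise induced millennial
climate changes from an ice-core record. \emph{Geophys. Res. Lett.} 26 (1999), 1441--1444.

\bibitem{EK} S. N. Ethier, T. G. Kurtz, \emph{Markov Processes: Characterization and
Convergence}. Wiley, 1986.

\bibitem{EJ} K. P. Evans, N. Jacob, Feller semigroups obtained by variable order
subordination. \emph{Rev. Mat. Complut.} 20 (2007), 293--307.

\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet Forms and Symmetric
Markov Processes}, 2nd ed. De Gruyter, 2011.

\bibitem{Haw} J. Hawkes, On the potential theory of subordinators.
\emph{Z. Wahrsch. Verw. Gebiete} 33 (1975), 113--132.

\bibitem{Hoh} W. Hoh, \emph{Pseudo Differential Operators Generating Markov Processes}.
Habilitationsschrift, Universit\"at Bielefeld, 1998.

\bibitem{IW} P. Imkeller, N. Willrich, Solutions of martingale problems for L\'evy-type
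operators and stochastic differential equations driven by L\'evy processes with
discontinuous coefficients. arXiv:1208.1665 (2012). Theorem numbers refer to this version.

\bibitem{JS} J. Jacod, A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes},
2nd ed. Springer, 2003.

\bibitem{JX} Y. Jiang, L. Xu, A counterexample to integral Aleksandrov--Bakelman--Pucci
estimates for a nonlocal operator. arXiv:2610.16162 (2026).

\bibitem{KM} H. Kaspi, A. Mandelbaum, L\'evy bandits: multi-armed bandits driven by L\'evy
processes. \emph{Ann. Appl. Probab.} 5 (1995), 541--565.

\bibitem{Kem} J. H. B. Kemperman, The oscillating random walk.
\emph{Stochastic Process. Appl.} 2 (1974), 1--29.

\bibitem{Kuehn} F. K\"uhn, Existence of (Markovian) solutions to martingale problems
associated with L\'evy-type operators. \emph{Electron. J. Probab.} 25 (2020), no. 16;
arXiv:1803.05646.

\bibitem{Kur} T. G. Kurtz, Equivalence of stochastic equations and martingale problems.
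In \emph{Stochastic Analysis 2010}, Springer, 2011, 113--130.

\bibitem{KS} T. G. Kurtz, R. H. Stockbridge, Existence of Markov controls and
characterization of optimal Markov controls. \emph{SIAM J. Control Optim.} 36 (1998),
609--653.

\bibitem{KL} A. E. Kyprianou, R. L. Loeffen, Refracted L\'evy processes.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010), 24--44.

\bibitem{NY} K. Noba, K. Yano, Generalized refracted L\'evy process and its application to
exit problem. \emph{Stochastic Process. Appl.} 129 (2019), 1697--1725.

\bibitem{SW} R. L. Schilling, J. Wang, Some theorems on Feller processes: transience, local
times and ultracontractivity. \emph{Trans. Amer. Math. Soc.} 365 (2013), 3255--3286.

\bibitem{Zan} P. A. Zanzotto, On stochastic differential equations driven by a Cauchy
process and other stable L\'evy motions. \emph{Ann. Probab.} 30 (2002), 802--825.

\end{thebibliography}

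\end{document}
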